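# Trace radicals of amalgamated free products and graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safonkin computed the trace radical of a free product of two residually finite-dimensional algebras in characteristic zero. We compute it for free products of arbitrary algebras amalgamated over a separable algebra, over any infinite field. In positive characteristic an explicit finite-dimensional correction term appears. Separable algebras are exactly the finite-dimensional bases for which our formula always holds. We also compute the trace radicals of graph products and, in characteristic zero, of HNN extensions over separable algebras.

## 1. Introduction

Let $k$ be a field. Algebras are associative and unital, and **modules are finite-dimensional**; bimodules need not be. Write $A_\natural=A/[A,A]$, and let $\chi_X$ be the character of a module $X$. Put

$$N(A)=\bigcap_X\operatorname{Ann}X\subseteq A,\qquad \operatorname{Rad}(A)=\bigcap_X\ker\chi_X\subseteq A_\natural .$$

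The space $\operatorname{Rad}(A)$ is the *trace radical*. The algebra $A$ is *residually finite-dimensional* (RFD) if $N(A)=0$, and *trace-RFD* if also $\operatorname{Rad}(A)=0$. The symbol $\iota$ denotes the natural map into the cocenter of the product under discussion.

### Previous results

To my knowledge, the best previous result is the following.

> **Theorem** (Safonkin [S, Theorem 1.2]). If $\operatorname{char}k=0$ and $A,B$ are nonzero RFD algebras, then $A_\natural$ and $B_\natural$ embed in $(A*B)_\natural$, and $\operatorname{Rad}(A*B)=\iota\operatorname{Rad}(A)\oplus\iota\operatorname{Rad}(B)$.

That $A*B$ is RFD is a 1983 theorem of Lichtman, quoted in [S]. There are related results in other settings.

- Conjugacy separability of groups is preserved by amalgamation over finite subgroups [D] and by graph products [F].
- Residual finiteness is preserved by graph products of groups [G] and of monoids [CGRY].
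- RFD criteria for $C^*$-amalgams over finite-dimensional subalgebras are given in [ADEL, LS].
- Kernels of trace maps of Hecke algebras in positive characteristic are studied in [H].

We extend Safonkin's theorem in two directions.

### Amalgamated free products

Let $D$ be a *separable* algebra: it is finite-dimensional and remains semisimple under every field extension. Let $D\to A$ and $D\to B$ be any homomorphisms, and put $C=A*_DB$.

An $A$-module $X$ and a $B$-module $Y$ are *matched* if $X|_D\cong Y|_D$. A module is *admissible* if it is a direct summand of a member of a matched pair. We use the following data.

- $I_A\subseteq A$ is the common annihilator of the admissible $A$-modules, and $R_A\subseteq A_\natural$ is the common kernel of their characters. Define $I_B,R_B$ likewise.
- $\Lambda\subseteq K_0(D)$ is generated by the restrictions of all admissible $A$-modules and $B$-modules.
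- $\mathcal T\subseteq\operatorname{Hom}(\Lambda,k)$ consists of those $f$ for which there are $a\in A$ and $b\in B$ with $f([X|_D])=\chi_X(a)$ and $f([Y|_D])=\chi_Y(b)$ for all admissible $X,Y$.
- $\mathcal T_D\subseteq\mathcal T$ consists of the restrictions to $\Lambda$ of the maps $[V]\mapsto\chi_V(d)$, for $d\in D$.

**Theorem A.**

(a) *Over any field, $N(C)$ is the ideal generated by $I_A$ and $I_B$.*

(b) *If $k$ is infinite, there is an exact sequence*
$$0\to \iota N(C)+\iota R_A+\iota R_B\to\operatorname{Rad}(C)\to\mathcal T/\mathcal T_D\to0 .$$

(c) *We have $\mathcal T=\mathcal T_D$ if $\operatorname{char}k=0$. The same holds if $\operatorname{char}k=p$, $D$ is a product of matrix algebras over $k$, and $K_0(D)/\Lambda$ has no $p$-torsion.*

In particular, suppose that $\operatorname{char}k=0$, that $A,B$ are nonzero and RFD, and that all their modules are admissible. Then $C$ is RFD and
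$$\operatorname{Rad}(A*_DB)=\iota\operatorname{Rad}(A)+\iota\operatorname{Rad}(B).$$
Admissibility is automatic here if $D=k$, and for doubles $A*_DA$.

### Graph products

Let $\Gamma$ be a finite simple graph with a nonzero algebra $A_v$ at each vertex. The *graph product* $A_\Gamma$ is the free product of the $A_v$ modulo the relations $[A_u,A_v]=0$ for adjacent $u,v$.

For a vertex set $J$, let $A_J$ be the graph product over the induced subgraph. Thus $A_\Delta=\bigotimes_{v\in\Delta}A_v$ when $\Delta$ is a clique. Let $\operatorname{lk}v$ be the set of neighbours of $v$.

Let $\operatorname{Rad}^s(A)\subseteq\operatorname{Rad}(A)$ be the common kernel of the $K$-valued characters of all homomorphisms $A\to M_n(K)$, with $K/k$ finite Galois.

**Theorem B.**

(a) *Over any field, $N(A_\Gamma)$ is the ideal generated by the $N(A_v)$.*

(b) *Suppose that $k$ is infinite and each $A_v$ has a module whose dimension is nonzero in $k$. Then*
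$$\operatorname{Rad}(A_\Gamma)=\iota N(A_\Gamma)+\sum_{\Delta\text{ clique}}\iota\operatorname{Rad}(A_\Delta)+\sum_v\iota\bigl(\operatorname{Rad}^s(A_v)\otimes(A_{\operatorname{lk}v})_\natural\bigr).$$
*If $k$ is algebraically closed, then $\operatorname{Rad}^s=\operatorname{Rad}$ and the middle sum can be omitted.*

(c) *Under the hypotheses of (b), and always in characteristic zero, $A_\Gamma$ is trace-RFD if and only if every $A_v$ is.*

Safonkin's theorem is the case of two non-adjacent vertices carrying RFD algebras in characteristic zero.

### Sharpness

**Theorem C.**

(a) *Every finite-dimensional non-separable algebra $D$ is contained in finite-dimensional algebras $A,B$ such that $A*_DB$ is RFD and $\operatorname{Rad}(A*_DB)\not\subseteq\iota A_\natural+\iota B_\natural$.*

(b) *Over a finite field, the same non-inclusion holds for $D=k$ and $A=B=k\times k$.*

(c) *Over an infinite field of characteristic $p$, the algebra $M_m(k)*M_n(k)$ is trace-RFD if and only if $p\nmid\gcd(m,n)$.*

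Thus both hypotheses of Theorem A(b) are necessary. Since matrix algebras are trace-RFD, part (c) shows that Safonkin's formula fails in characteristic $p$. It also shows that the dimension hypothesis in Theorem B cannot be dropped.

### Method

We build representations over Laurent polynomials whose leading terms are prescribed square-zero operators. The idea of prescribing matrix coefficients and then conjugating diagonally comes from [S, Lemma 3.1 and Proposition 3.3]. Our operators act on the set of *distinct* cyclic rotations of a word. This avoids the cyclic averaging of [S], which needs characteristic zero, and it also works for partially commuting letters.

## 2. Two lemmas

We use three standard facts. All bimodules over a separable algebra are semisimple. A separable algebra becomes a product of matrix algebras over some finite Galois extension. Matrix algebras over Laurent polynomial rings are RFD over any field.

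Below, $O(t)$ denotes a Laurent polynomial all of whose terms have degree at most $1$ in $t$.

**Lemma 1.** *Let $D\subseteq A$ be separable. Let $E\subseteq A$ be a finite-dimensional $D$-sub-bimodule with $E\cap D=0$, and let $V$ be an $A$-module for which $D\oplus E\to\operatorname{End}V$ is injective. Let $U^+,U^-$ be $D$-modules and $\varphi:E\to\operatorname{Hom}_k(U^+,U^-)$ a bimodule map.*

*For every large $n$ there are a $D$-module $U=U^-\oplus U^0\oplus U^+\cong V^n$ and a homomorphism $\pi:A\to\operatorname{End}(U)[t^{\pm1}]$, extending the action of $D$, such that*
$$\pi(a)=t^2\varphi(a)+O(t)\qquad(a\in E).$$
*Here $\varphi(a)$ is extended by zero on $U^-\oplus U^0$.*

*Proof.* By semisimplicity there is a bimodule map $\Phi:\operatorname{End}V\to\operatorname{Hom}_k(U^+,U^-)$ that equals $\varphi$ on $E$ and vanishes on $D$. The space of bimodule maps $V\otimes V^*\to U^-\otimes(U^+)^*$ is $\operatorname{Hom}_D(V,U^-)\otimes\operatorname{Hom}_D(U^+,V)$. Hence
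$$\Phi(x)=\sum_{i=1}^n q_ixp_i$$
for some $D$-linear maps $p_i:U^+\to V$ and $q_i:V\to U^-$.

Appending pairs $(p_i,q_i)$ with a zero member does not change $\Phi$. Since $V$ contains every simple $D$-module, for every large $n$ we can arrange that $p=(p_i):U^+\to V^n$ is injective and $q=(q_i):V^n\to U^-$ is surjective.

Now $qp=\Phi(1)=0$. Choose $D$-module decompositions $\ker q=U^0\oplus pU^+$ and $V^n=U'\oplus\ker q$. Identify $U'$ with $U^-$ by $q$, and $U^+$ with $pU^+$ by $p$. The $U^+\to U^-$ block of $a\in E$ is then $qap=\varphi(a)$.

Finally, conjugate the action of $A$ by the $D$-linear operator $\operatorname{diag}(t,1,t^{-1})$. This multiplies that block by $t^2$, and every other block by $t^j$ with $j\le1$. ∎

**Lemma 2.** *Let $k$ be infinite, $K/k$ finite Galois, and $Q\in K[t_1^{\pm1},\dots,t_n^{\pm1}]$ nonconstant. Then $\operatorname{Tr}_{K/k}Q(\lambda)\ne0$ for some $\lambda\in(K^\times)^n$.*

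*Proof.* Choose a $k$-basis $(\kappa_j)$ of $K$, and put $y_{i\sigma}=\sum_jx_{ij}\sigma(\kappa_j)$ for $\sigma\in\operatorname{Gal}(K/k)$. By Dedekind's independence lemma this is an invertible linear change of variables.

The Laurent polynomial $\sum_\sigma Q^\sigma(y_{1\sigma},\dots,y_{n\sigma})$ is nonzero, because its summands are nonconstant and involve disjoint variables. As $k$ is infinite, there are $x_{ij}\in k$ at which it and all the $y_{i\sigma}$ are nonzero. Take $\lambda_i=\sum_jx_{ij}\kappa_j$. ∎

## 3. Proof of Theorem A

### Detecting cyclic tensors

Let $E,F$ be finite-dimensional $D$-bimodules. For $r\ge1$ put $W_r=(E\otimes_DF)^{\otimes_Dr}$. Let $Z_r\subseteq W_r$ be spanned by the elements $dx-xd$, with $d\in D$ and $x\in W_r$, and the elements
$$a_1\otimes b_1\otimes\dots\otimes a_r\otimes b_r-a_r\otimes b_r\otimes a_1\otimes b_1\otimes\dots\otimes a_{r-1}\otimes b_{r-1}.$$

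A *model* consists of $D$-modules $U^\pm$ and bimodule maps
$$\varphi:E\to\operatorname{Hom}_k(U^+,U^-),\qquad \psi:F\to\operatorname{Hom}_k(U^-,U^+).$$
It defines a functional on $W_r$ that vanishes on $Z_r$:
$$\theta(a_1\otimes b_1\otimes\dots\otimes a_r\otimes b_r)=\operatorname{tr}\bigl(\varphi(a_1)\psi(b_1)\cdots\varphi(a_r)\psi(b_r)\bigr).$$

**Lemma 3.** *If $k$ is infinite and $w\in W_r\setminus Z_r$, then some model has $\theta(w)\neq0$.*

*Proof.* First let $D=\prod_iM_{n_i}(k)$, with matrix units $e^i_{jl}$, and put $e_i=e^i_{11}$. Choose bases of all the spaces $e_iEe_j$ and $e_iFe_j$, and regard their elements as the arrows of a quiver.

Insert $1=\sum_{i,j}e^i_{j1}e^i_{1j}$ in front of each tensor factor. This shows that $W_r/Z_r$ is spanned by closed alternating paths of length $2r$. So
$$w\equiv\sum_\gamma c_\gamma\gamma\pmod{Z_r},$$
where no two of the paths $\gamma$ are rotations of each other. Fix $\gamma$ with $c_\gamma\ne0$.

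Let $\Omega$ be the set of distinct words obtained by rotating $\gamma$. Let $\Omega^+$ consist of those ending in an arrow from $E$, and let $\Omega^-$ be the rest. If $i(\omega)$ is the base point of $\omega$, put
$$U^\pm=\bigoplus_{\omega\in\Omega^\pm}De_{i(\omega)}.$$
Then $e_iU^\pm$ has as a basis the words of $\Omega^\pm$ based at $i$.

Let an arrow $s$ act by $xs\mapsto sx$, killing the words that do not end in $s$. This defines linear maps $e_iEe_j\to\operatorname{Hom}(e_jU^+,e_iU^-)$, and similarly for $F$. By Morita equivalence they extend to bimodule maps $\varphi,\psi$.

A closed path $\gamma'$ of length $2r$ fixes $\omega\in\Omega$ if $\omega=\gamma'$ and kills it otherwise. Its trace is therefore $1$ if $\gamma'\in\Omega$ and $0$ if not. Hence $\theta(w)=c_\gamma\neq0$.

In general, split $D$ by a finite Galois extension $K$. Forming $W_r$ and $Z_r$ commutes with extension of scalars, so there is a model over $K$ with $\theta(w)=c\ne0$. Multiply $\varphi$ by $\lambda\in K^\times$ and restrict scalars to $k$. The value on $w$ becomes $\operatorname{Tr}_{K/k}(c\lambda^r)$, which is nonzero for some $\lambda$ by Lemma 2. ∎

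### Reduction

The matched pairs are, up to isomorphism, the pairs of restrictions of $C$-modules. So $I_A$ and $I_B$ consist of the elements of $A$ and $B$ that kill all $C$-modules. In particular they have the same preimage in $D$. Let $D'$ be the quotient of $D$ by this preimage; it is separable.

The quotient of $C$ by the ideal generated by $I_A$ and $I_B$ is
$$C'=(A/I_A)*_{D'}(B/I_B).$$
It has the same modules as $C$. Passing to $C'$ does not change $\Lambda$, $\mathcal T$ or $\mathcal T_D$. The spaces $\operatorname{Rad}(C)$, $R_A$, $R_B$ are the preimages of their counterparts for $C'$.

It therefore suffices to prove (a) and (b) for $C'$. The case with no nonzero module is trivial. So assume that $I_A=I_B=0$ and that $D$ is a subalgebra of both $A$ and $B$.

Choose bimodule decompositions $A=D\oplus A_0$ and $B=D\oplus B_0$. Let $E\subseteq A_0$ and $F\subseteq B_0$ be finite-dimensional sub-bimodules. Some $C$-module $V$ is faithful on both $D\oplus E$ and $D\oplus F$.

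Given a model, apply Lemma 1 to $A$ and to $B$ with the same $V$ and $n$, interchanging $U^+$ and $U^-$ for $B$. The two complements $U^0$ are isomorphic, by cancellation of semisimple modules. After identifying them we obtain a homomorphism $\rho:C\to\operatorname{End}(U)[t^{\pm1}]$, independent of $t$ on $D$, with

$$\rho(a)=t^2\varphi(a)+O(t),\qquad\rho(b)=t^2\psi(b)+O(t)\qquad(a\in E,\ b\in F).\tag{1}$$

### Step 1: $C$ is RFD

Let $\widetilde C$ be the direct sum of $D$ and all alternating tensor products of $A_0$ and $B_0$ over $D$. Multiplication $\mu:\widetilde C\to C$ is onto. We show that $\mu(x)\notin N(C)$ for every $x\ne0$. This proves (a), and also the usual normal form $\widetilde C\cong C$.

Let $m$ be the greatest tensor length occurring in $x$. The case $m=0$ is clear. Otherwise, by symmetry, assume that the component $x_m$ of length $m$ ending in $A_0$ is nonzero. Choose $E,F$ containing all the letters in an expression for $x$.

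Consider the alternating tensor products of $E$ and $F$ that have length between $1$ and $m$ and end in $E$. They embed in $\widetilde C$, by semisimplicity. Let $U^-$ be the sum of those beginning with $E$, and let $U^+$ be the sum of $D$ and the others. Define $\varphi(a)u=a\otimes u$ and $\psi(b)u=b\otimes u$, discarding tensors of length greater than $m$.

By (1), the coefficient of $t^{2m}$ in $\rho(\mu(x))$ sends $1\in U^+$ to $x_m\ne0$. Since $\operatorname{End}(U)[t^{\pm1}]$ is RFD, $\mu(x)\notin N(C)$.

### Step 2: $\operatorname{Rad}(C)\subseteq\iota A_\natural+\iota B_\natural$ when $k$ is infinite

Modulo commutators, an alternating word of odd length at least $3$ is a sum of shorter words: move its last letter to the front. A word of even length can be rotated to begin in $A_0$.

Thus, for suitable $E,F$, every class $\xi\in C_\natural$ has a representative
$$h=a+b+\mu(w_1)+\dots+\mu(w_r),\qquad a\in D\oplus E,\quad b\in D\oplus F,\quad w_j\in W_j .$$
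Choose $r$ minimal, and suppose $r\ge1$. Since $\mu(Z_r)\subseteq[C,C]$, we have $w_r\notin Z_r$.

Take the model given by Lemma 3. By (1), the coefficient of $t^{4r}$ in $\operatorname{tr}\rho(h)$ is $\theta(w_r)\ne0$. Specializing $t$ suitably in $k^\times$ shows that $\xi\notin\operatorname{Rad}(C)$.

### Step 3: the relations between $A_\natural$ and $B_\natural$

We show that the kernel of
$$A_\natural\oplus B_\natural\to C_\natural,\qquad(a,b)\mapsto\iota a-\iota b,$$
is $\{(\bar d,\bar d):d\in D\}$. By duality, it suffices to extend any two traces $\tau_A,\tau_B$ that agree on $D$ to a trace on $C$. We adapt the recursion of [S, Proposition 2.1].

Let $\eta$ denote the projections of $A$ and $B$ onto $D$. Define $\tau$ to be $\tau_A$ on $A$, $\tau_B$ on $B$, and zero in positive even length. In odd length $m\ge3$ put
$$\tau(c_1\cdots c_m)=\tau\bigl(\eta(c_mc_1)\,c_2\cdots c_{m-1}\bigr).$$

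By induction on length, $\tau$ is well defined and satisfies $\tau(dx)=\tau(xd)$ for $d\in D$. Indeed, that identity in length $m-2$ and the bimodule property of $\eta$ make the right side $D$-balanced. The identity in length $m$ is then immediate from the formula.

Let $y$ be an alternating word beginning and ending in $B_0$. Then
$$\tau(aya')=\tau(\eta(a'a)y)\qquad(a,a'\in A).$$
For $a,a'\in A_0$ this is the definition. For $a,a'\in D$ it was just noted. In the mixed cases both sides vanish.

Hence, for $c\in A$,
$$\tau(c\,aya')=\tau(\eta(a'ca)y)=\tau(aya'\,c).$$
Since $A$ and the elements $aya'$ span $C$, the functional $\tau$ vanishes on $[A,C]$. Symmetrically it vanishes on $[B,C]$. As $A$ and $B$ generate $C$, it is a trace.

### Step 4: the exact sequence

Let $G_A,G_B$ be the Grothendieck groups of admissible modules with respect to direct sums. Consider the surjection
$$\operatorname{res}:G_A\oplus G_B\to\Lambda,\qquad(x,y)\mapsto x|_D+y|_D .$$
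We claim that its kernel is generated by the elements $([X],-[Y])$ with $X,Y$ matched.

Let $([X_1]-[X_2],[Y_2]-[Y_1])$ lie in the kernel. By admissibility there is a matched pair $(X_2\oplus X',Y_2\oplus Y')$. Then $(X_1\oplus X',Y_1\oplus Y')$ is also matched, because a $D$-module is determined by its class in $K_0(D)$. The given element is the difference of the two corresponding generators.

Now put
$$P=\{(a,b)\in A_\natural\oplus B_\natural:\iota a-\iota b\in\operatorname{Rad}(C)\}.$$
A pair $(a,b)$ lies in $P$ exactly when $\chi_X(a)=\chi_Y(b)$ for all matched pairs. By the claim, this says that $(x,y)\mapsto\chi_x(a)+\chi_y(b)$ factors through $\operatorname{res}$. We obtain a surjection $P\to\mathcal T$ with kernel $R_A\oplus R_B$, which maps $\{(\bar d,\bar d)\}$ onto $\mathcal T_D$.

By Steps 2 and 3, $\operatorname{Rad}(C)\cong P/\{(\bar d,\bar d)\}$. Therefore
$$\operatorname{Rad}(C)/(\iota R_A+\iota R_B)\cong\mathcal T/\mathcal T_D,$$
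which is (b).

For (c), every homomorphism $f:\Lambda\to k$ extends to $K_0(D)$. In characteristic zero this holds because $k$ is divisible. In the other case it holds because $\Lambda/p\Lambda\to K_0(D)/pK_0(D)$ is injective.

Let $S_i$ be the simple $D$-modules. The extension has the form $[V]\mapsto\chi_V(d)$. In characteristic zero take $d=\sum_i f([S_i])z_i/\dim S_i$, where the $z_i$ are the primitive central idempotents. In the split case take $d=\sum_i f([S_i])e^i_{11}$. Thus $\mathcal T_D=\operatorname{Hom}(\Lambda,k)$. ∎

## 4. Consequences and sharpness

**Corollary 4 (free products in any characteristic).** *Let $k$ be infinite and $A,B$ nonzero RFD algebras. Let $g$ be the greatest common divisor of the dimensions of all $A$-modules and all $B$-modules. Then*
$$\operatorname{Rad}(A*B)=\iota\operatorname{Rad}(A)+\iota\operatorname{Rad}(B),$$
*unless $g=0$ in $k$ and there are $a\in A$, $b\in B$ with*
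$$\chi_X(a)=(\dim X)/g,\qquad \chi_Y(b)=(\dim Y)/g$$
*for all modules $X,Y$, these integers being read in $k$. In that case the radical has exactly one more dimension, spanned by $\iota a-\iota b$.*

*Proof.* All modules are admissible, since $X^{\dim Y}$ and $Y^{\dim X}$ are matched. So $\Lambda=g\mathbb Z$. The space $\operatorname{Hom}(\Lambda,k)$ is spanned by $f(n)=n/g$, and $\mathcal T_D$ is spanned by $gf$. Apply Theorem A and the description of the map in Step 4. ∎

**Corollary 5 (HNN extensions).** *Let $\operatorname{char}k=0$, let $D$ be separable, and let $\alpha,\beta:D\to A$ be homomorphisms. Put*
$$H=\langle A,z^{\pm1}\mid z\alpha(d)z^{-1}=\beta(d),\ d\in D\rangle .$$
*Define $I_A$ and $R_A$ using the direct summands of the $A$-modules $X$ with $\alpha^*X\cong\beta^*X$. Then $N(H)$ is generated by $I_A$, and*
$$\operatorname{Rad}(H)=\iota N(H)+\iota R_A.$$

*Proof.* We use the $2\times2$ matrix trick known from operator algebras [U]. Map $D\times D$ to $M_2(A)$ by $\operatorname{diag}(\alpha,\beta)$, and diagonally to $M_2(D)$. Then
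$$M_2(A)*_{D\times D}M_2(D)\cong M_2(H).$$
The map is entrywise on $M_2(A)$. On $M_2(D)$ it is $\alpha$ followed by conjugation by $\operatorname{diag}(1,z)$. If $e_{ij}$ and $f_{ij}$ are the matrix units of the two factors, the inverse sends $ze_{11}$ to $e_{12}f_{21}$.

The modules $X^2$ of $M_2(A)$ and $Y^2$ of $M_2(D)$ are matched exactly when $\alpha^*X\cong Y\cong\beta^*X$. If $X^2$ is admissible, so is $(\alpha^*X)^2$. Hence the contributions of $M_2(D)$ in Theorem A are contained in those of $M_2(A)$. The result follows by Morita invariance. ∎

**Proof of Theorem C.** (a) Let $A=D\oplus D^*$ be the square-zero extension by the dual bimodule, and let $B=D\otimes k[\epsilon]/(\epsilon^2)$. The algebra $C=A*_DB$ is graded, with $D$ in degree $0$ and $D^*,D\epsilon$ in degree $1$. Its components are finite-dimensional, so it is RFD.

Let $\mathcal Y$ be the set of functionals on $D^*$ of the form $m\mapsto\operatorname{tr}\Phi(m)$, where $V$ is a $D$-module and $\Phi:D^*\to\operatorname{End}V$ is a bimodule map. Taking direct sums shows that $\mathcal Y$ is a subspace. We claim that it does not contain $m\mapsto m(1)$.

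Suppose that $\operatorname{tr}\Phi(m)=m(1)$ for all $m$. Define $\Psi:\operatorname{End}V\to D$ by $m(\Psi(x))=\operatorname{tr}(\Phi(m)x)$. This is a bimodule map with $\Psi(1)=1$. Hence the identity functor on $D$-modules is a retract of
$$X\mapsto\operatorname{End}(V)\otimes_DX=V\otimes_k(V^*\otimes_DX).$$
This functor sends surjections to split surjections. So every surjection of $D$-modules splits, and $D$ is semisimple. The same argument applies after every field extension, so $D$ is separable, a contradiction.

We may therefore choose $m\in D^*$ that is killed by $\mathcal Y$ and has $m(1)=1$. On a $C$-module $V$, the map $m'\mapsto m'\epsilon$ is a bimodule map $D^*\to\operatorname{End}V$. Thus $\iota(m\epsilon)\in\operatorname{Rad}(C)$.

On the other hand, $C$ maps to $A\otimes k[\epsilon]/(\epsilon^2)$, which has the trace
$$(d_0+m_0)+(d_1+m_1)\epsilon\mapsto m_1(1).$$
This trace vanishes on $A$ and on $B$, but not on $m\epsilon$.

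(b) Let $k=\mathbb F_q$, and let $e\in A$ and $f\in B$ be nontrivial idempotents. Every matrix $x$ over $k$ satisfies $\operatorname{tr}(x^q)=(\operatorname{tr}x)^q=\operatorname{tr}x$. So the class of $(ef)^q-ef$ lies in the radical. Under the homomorphism to $M_2(k[t])$ given by
$$e\mapsto\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad f\mapsto\begin{pmatrix}t&t\\1-t&1-t\end{pmatrix},$$
it has trace $t^q-t$. Every element of $A+B$ has constant trace.

(c) Apply Corollary 4 with $g=\gcd(m,n)$, $a=(m/g)e_{11}$ and $b=(n/g)e_{11}$. ∎

## 5. Proof of Theorem B

Every module of $A_\Gamma$ or of $A_\Delta$ is killed by the relevant ideals $N(A_v)$. The representations defining $\operatorname{Rad}^s(A_v)$ also kill $N(A_v)$. As in Section 3, we may replace $A_v$ by $A_v/N(A_v)$ in proving (a) and (b). If one of these quotients is zero, (a) is trivial and the hypothesis of (b) fails. So assume that every $A_v$ is nonzero and RFD.

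### Words

Choose sets $S_v\subseteq A_v$ such that $\{1\}\sqcup S_v$ is a basis of $A_v$. The elements of $S_v$ are *letters of type $v$*.

Let $\mathbb M$ be the monoid generated by all the letters, subject to the relations that letters of adjacent types commute. No vertex is adjacent to itself. We call elements of $\mathbb M$ *words*, and use the same notation for their images in $A_\Gamma$.

For a word $w$, let $m_v(w)$ be its number of letters of type $v$, and put $m(w)=(m_v(w))_v$. The *support* of $w$ is $\{v:m_v(w)>0\}$. Let $w_J$ be obtained by deleting all letters whose type is outside $J$.

We need two elementary facts. The second is the projection lemma of [CP].

**(W1)** For $s\in S_v$, we have $w\in s\mathbb M$ if and only if the first letter of $w$ whose type is not adjacent to $v$ is $s$. The symmetric statement holds for $\mathbb Ms$.

Indeed, this condition is unchanged by the defining relations, and when it holds $s$ can be moved to the front.

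**(W2)** If $w_{\{u,v\}}=w'_{\{u,v\}}$ for all equal or non-adjacent $u,v$, then $w=w'$.

These projections lie in free monoids. If $w=sx$, the hypothesis and (W1) give $w'=sx'$. Cancel $s$ in the projections and use induction on length. It follows from (W2) that $\mathbb M$ is cancellative.

Let $\approx$ be the equivalence relation generated by $sx\approx xs$. A word is *reduced* if it is not of the form $xss'y$ with $s,s'$ of the same type. It is *cyclically reduced* if every equivalent word is reduced. By induction on length, reduced words span $A_\Gamma$ and cyclically reduced words span $(A_\Gamma)_\natural$.

A type in the support of a word is *central* if it is adjacent to every other type in the support. In a reduced word each central type occurs exactly once. A *core* is a nonempty cyclically reduced word with no central type.

### Isolating a core

**Lemma 6.** *Let $k$ be any field and let $\omega$ be a core with support $J$. Fix a finite set $S$ of letters with types in $J$, containing the letters of $\omega$. There are a finite-dimensional space $U$ and a homomorphism*
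$$\rho:A_J\to\operatorname{End}(U)[t_v^{\pm1}:v\in J]$$
*with the following property. Let $\Theta(x)$ be the coefficient of $\prod_{v\in J}t_v^{2m_v(\omega)}$ in $\operatorname{tr}\rho(x)$. For every word $w$ in the letters $S$:*

1. *if $m_v(w)<m_v(\omega)$ for some $v$, then $\Theta(w)=0$;*
2. *if $m(w)=m(\omega)$, then $\Theta(w)=1$ when $w\approx\omega$, and $\Theta(w)=0$ otherwise.*

*Proof.* Let $\Omega\subseteq\mathbb M$ be the finite equivalence class of $\omega$, and let $k\Omega$ be the vector space with basis $\Omega$. For $s\in S$, define $T_s$ on $k\Omega$ by $xs\mapsto sx$, killing the words outside $\mathbb Ms$. By cancellation, $T_s$ restricts to a bijection $\Omega\cap\mathbb Ms\to\Omega\cap s\mathbb M$. Its transpose $T_s^*$ sends $sx$ to $xs$.

*Matrix units.* Fix $v\in J$. We claim that the sets $\Omega\cap s\mathbb M$ and $\Omega\cap\mathbb Ms$, for $s\in S\cap S_v$, are pairwise disjoint.

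By (W1), a word cannot begin with two different letters of type $v$, or end with two. Suppose that a word of $\Omega$ begins with $s$ and ends with $s'$, both of type $v$. The two occurrences singled out by (W1) are distinct, because the word also contains a letter of another type not adjacent to $v$. So the word equals $sxs'$. This is equivalent to the non-reduced word $xs's$, a contradiction.

It follows that there is a unital homomorphism
$$\Sigma_v:=k\times\prod_{s\in S\cap S_v}M_2(k)\longrightarrow\operatorname{End}(k\Omega),\qquad e^s_{12}\mapsto T_s,\quad e^s_{21}\mapsto T_s^* .$$
The factor $k$ acts on the span of the words lying in none of these sets.

*Commutation.* Let $s,s'$ have adjacent types. By (W1), inserting or deleting $s'$ does not affect whether a word begins or ends with $s$, and vice versa. Consequently:

- $T_sT_{s'}$ and $T_{s'}T_s$ both send $xss'$ to $ss'x$ and kill all words not of this form;
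- $T_sT_{s'}^*$ and $T_{s'}^*T_s$ both send $s'xs$ to $sxs'$ and kill all words not of this form.

These identities and their transposes show that the images of $\Sigma_u$ and $\Sigma_v$ commute when $u,v$ are adjacent.

*Mapping $A_v$ to matrices over $\Sigma_v$.* Put $E=\operatorname{span}(S\cap S_v)$, and choose an $A_v$-module $V$ faithful on $k\oplus E$. For each $s\in S\cap S_v$, apply Lemma 1 with $D=k$, $U^\pm=k$, and $\varphi$ the coordinate functional of $s$. Use the same even number $n$ for all $s$.

Put $V_v=V^{n/2}$, and choose a rank-one idempotent $P_v\in\operatorname{End}V_v$. Identify the space given by the lemma with $V_v\otimes k^2$ so that
$$U^-=P_vV_v\otimes e_1,\qquad U^+=P_vV_v\otimes e_2,\qquad U^0=\ker P_v\otimes k^2.$$
We obtain homomorphisms $\pi^s$ with $\pi^s(s')=\delta_{ss'}t_v^2P_v\otimes e_{12}+O(t_v)$ for $s'\in S\cap S_v$.

Combine these with the original action on $V_v$, placed in the factor $k$ of $\Sigma_v$. This gives a unital homomorphism
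$$A_v\to(\operatorname{End}V_v\otimes\Sigma_v)[t_v^{\pm1}],\qquad s\mapsto t_v^2P_v\otimes e^s_{12}+O(t_v).$$

Let $U=k\Omega\otimes\bigotimes_{v\in J}V_v$. The algebra $A_v$ acts through the factors $k\Omega$ and $V_v$. The actions at adjacent vertices commute, so they define $\rho$.

*The trace.* The degree of $\rho(w)$ in $t_v$ is at most $2m_v(w)$. This proves the first assertion.

Let $w=s_1\cdots s_l$ with $m(w)=m(\omega)$, and put $T_w=T_{s_1}\cdots T_{s_l}$. Then
$$\Theta(w)=\operatorname{tr}T_w\cdot\prod_{v\in J}\operatorname{tr}P_v=\operatorname{tr}T_w .$$
This counts the words $y\in\Omega$ fixed by $T_w$.

For $y,y'\in\Omega$, the equality $T_sy=y'$ implies $y's=sy$. So $T_wy=y$ implies $yw=wy$. The projections of $y$ and $w$ in (W2) are then commuting elements of a free monoid of the same length, so they are equal. Hence $y=w$. Conversely, if $w\in\Omega$, then $T_ww=w$. This proves the second assertion. ∎

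### Proof of (a)

Let $0\ne h=\sum c_ww$, where the $w$ are distinct reduced words and all $c_w\neq0$. Let $u$ be a longest of these words. If $u$ is empty, then $h$ acts nontrivially on a tensor product of nonzero modules.

Otherwise add to $\Gamma$ an isolated vertex, with algebra $k[z]/(z^2)$ and letter $z$. For words $xzy$ containing $z$ once, the word $yx$ is invariant under $\approx$. Therefore $uz$ is a core, and $wz\approx uz$ only if $w=u$.

Apply Lemma 6 to $\omega=uz$, with $S$ containing all letters of $hz$ whose types lie in $J$. For each $v\notin J$, choose a module $X_v$ and a functional $\lambda_v$ on $\operatorname{End}X_v$ that is $1$ on the identity and $0$ on the letters of type $v$ occurring in $h$. This is possible because $A_v$ is RFD.

The enlarged graph product maps to $A_J\otimes\bigotimes_{v\notin J}A_v$. Using $\rho$ and the $X_v$, it maps onward to a matrix algebra over Laurent polynomials. The functional $\Theta\otimes\bigotimes_v\lambda_v$ factors through this map.

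It vanishes on $wz$ unless $m(w)\ge m(u)$ componentwise. By maximality this forces $m(w)=m(u)$, and Lemma 6 then forces $w=u$. So its value on $hz$ is $c_u\neq0$. Thus $h$ has nonzero image in an RFD algebra. ∎

### Proof of (b)

Let $\mathcal R$ be the right side of the formula.

**The inclusion $\mathcal R\subseteq\operatorname{Rad}(A_\Gamma)$.** Only the last sum needs an argument. Let $\bar a\in\operatorname{Rad}^s(A_v)$ and $x\in A_{\operatorname{lk}v}$. Filter a given module by a composition series for the commuting actions of $A_v$ and $x$.

On each factor, $x$ generates a finite field extension $F/k$, by Schur's lemma. There
$$\operatorname{tr}_k(ax)=\operatorname{Tr}_{F/k}\bigl(x\operatorname{tr}_F(a)\bigr).$$
If $F/k$ is inseparable, then $\operatorname{Tr}_{F/k}=0$. Otherwise $F$ embeds in a finite Galois extension, so $\operatorname{tr}_F(a)=0$. In both cases the trace vanishes.

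**Setting up the reverse inclusion.** Choose modules $X_v^0$ whose dimensions are nonzero in $k$, and put $\varepsilon_v=\chi_{X_v^0}/\dim X_v^0$. Take $S_v=S_v'\sqcup S_v''$ to be a basis of $\ker\varepsilon_v$ such that $S_v''$ is a basis of the preimage of $\operatorname{Rad}^s(A_v)$ in $A_v$.

A reduced word having a letter of central type in some $S_v''$ has its class in $\mathcal R$. So, after subtracting an element of $\mathcal R$, any element of $\operatorname{Rad}(A_\Gamma)$ is represented by $h=h_0+h_1$, where:

- $h_0$ is a combination of reduced words whose supports are cliques;
- $h_1=\sum c_ww$, with all $c_w\neq0$, is a combination of pairwise inequivalent cyclically reduced words whose supports are not cliques, and whose letters of central type lie in the sets $S_v'$.

**The sum $h_1$ is empty.** Suppose not, and let $u$ be a longest word in it. Let $J'$ be its set of central types, and let $J$ be the rest of its support. Then
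$$u=\omega\prod_{v\in J'}s_v,\qquad \omega=u_J,\quad s_v\in S_v'.$$
The word $\omega$ is a core. Indeed, it is nonempty and has no central type. Its rotations lift to words equivalent to $u$, because the $s_v$ commute with its letters. So it is cyclically reduced.

Apply Lemma 6 to $\omega$, with $S$ containing all letters of $h$ whose types lie in $J$.

For $v\in J'$, let $W$ be the span of $1$ and the letters of $S'_v$ occurring in $h$. Finitely many characters with values in a finite Galois extension $K$ are jointly injective on $W$. One $K$ serves for all $v$. Include the Galois conjugates of these characters.

Their common kernel in $W\otimes K$ is Galois-stable. By Galois descent it is spanned by its intersection with $W$, so it is zero. These characters also vanish on $S_v''$. Hence some $K$-linear combination $\lambda_v$ of them satisfies
$$\lambda_v(1)=0,\qquad\lambda_v(s)=\delta_{s,s_v}\quad\text{for all letters $s$ of type $v$ occurring in }h .$$
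For $v\notin J\cup J'$, put $\lambda_v=\varepsilon_v$.

Consider the functional on $A_\Gamma$ given on words by
$$\Xi(w)=\Theta(w_J)\prod_{v\notin J}\lambda_v(w_{\{v\}}).$$
It is well defined, being pulled back from $A_J\otimes\bigotimes_{v\notin J}A_v$. It vanishes on $h_0$, because no clique contains $J$.

Let $w$ occur in $h_1$, with $\Xi(w)\ne0$. Then $m(w)\ge m(u)$ componentwise, so $m(w)=m(u)$ by maximality. It follows that $w_J\approx\omega$ and that $w_{\{v\}}=s_v$ for $v\in J'$. Hence $w\approx u$, and so $w=u$. Therefore $\Xi(h)=c_u\ne0$.

Expand the $\lambda_v$ into characters. We find modules $X_v$ over $K$, for $v\notin J$, such that the $K$-trace of $h$ in $\rho\otimes\bigotimes_vX_v$ has a nonzero coefficient at $\prod_{v\in J} t_v^{2m_v(\omega)}$. This trace is thus a nonconstant Laurent polynomial.

By Lemma 2, specializing the $t_v$ in $K^\times$ and restricting scalars gives a module on which $h$ has nonzero $k$-trace. This is a contradiction.

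**The clique part.** Now $h=\sum_\Delta h_\Delta$, where $\Delta$ runs over the cliques (including the empty one) and $h_\Delta\in\bigotimes_{v\in\Delta}\ker\varepsilon_v$. Put
$$g_\Delta=\sum_{\Delta'\subseteq\Delta}h_{\Delta'}\in A_\Delta.$$
For an $A_\Delta$-module $X$, the trace of $h$ on $X\otimes\bigotimes_{v\notin\Delta}X_v^0$ is $\chi_X(g_\Delta)\prod_{v\notin\Delta}\dim X_v^0$. Hence $\overline{g_\Delta}\in\operatorname{Rad}(A_\Delta)$. By inclusion–exclusion, $h$ is an integer combination of the $g_\Delta$. So its class lies in $\mathcal R$, which proves the formula.

Finally, products of characters separate $\bigotimes_{v\in\Delta}\bigl((A_v)_\natural/\operatorname{Rad}(A_v)\bigr)$. Therefore

$$\operatorname{Rad}(A_\Delta)\subseteq\sum_{v\in\Delta}\operatorname{Rad}(A_v)\otimes(A_{\Delta\setminus\{v\}})_\natural .\tag{2}$$

This gives the statement for algebraically closed $k$. ∎

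### Proof of (c)

Each $A_v$ embeds in $A_\Gamma$, as the map $A_\Gamma\to\bigotimes_uA_u$ shows. So either side of the equivalence implies that all the $A_v$ are RFD. In characteristic zero the hypotheses of (b) then hold automatically.

If all the $A_v$ are trace-RFD, then so is $A_\Gamma$, by (a), (b) and (2).

Conversely, $\mathrm{id}\otimes\bigotimes_{u\ne v}\varepsilon_u$ induces a left inverse of $\iota:(A_v)_\natural\to(A_\Gamma)_\natural$. Hence $\operatorname{Rad}(A_v)$ embeds in $\operatorname{Rad}(A_\Gamma)$. ∎

This left inverse kills $\iota\operatorname{Rad}(A_u)$ for $u\ne v$. So the sum $\sum_v\iota\operatorname{Rad}(A_v)$ is direct, which recovers the injectivity and directness assertions of Safonkin's theorem as well.
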